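# Contact near the crease sets the entropic torque of nanoscale origami

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two faces of a nanoscale fold hinder each other's thermal undulations, and the resulting entropic torque tends to open the fold. The available formula for this torque replaces self-contact by a uniform harmonic potential with an adjustable constant. We impose self-contact exactly and obtain rigorous asymptotics for long flaps. If the flaps are flat on average, we determine the free energy and torque up to absolute constant factors, and the mean-field formula misses both by unbounded factors. If the flaps may bow, we also obtain the constants. The entropic torque is then that of a linear torsional spring whose rest angle grows logarithmically with flap length. Up to this logarithm it scales as $\sqrt{\kappa k_BT}$, where $\kappa$ is the bending modulus, and not as $(k_BT)^2/\kappa$. For flat, weakly adhesive flaps we find a folded state that stands ajar, and give its angle, stability threshold and unfolding exponent in closed form.

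## 1. Introduction

Folding turns a flat sheet into a mechanism, and crease patterns developed for large structures are now proposed for molecular membranes. At that scale the faces of a fold undulate. Since they cannot pass through each other, a narrow fold has less entropy than a wide one, and the crease feels an opening torque.

Grasinger and Sharma [1] identified this torque and built on it a theory of the stability and lifetime of a fold. Consider two flaps of length $\ell$, joined at an angle $\theta$ by a crease of length $\ell_v$ and diameter $d_0$. At small angles, their entropic free energy is

$$
\mathcal A_{\rm mf}=\frac{\ell\,\ell_v\,(k_BT)^2}{256\,\kappa\mu\,(d_0+\theta\ell/2)^2},\tag{1}
$$

where $\mu$ is Helfrich's steric factor [2]. They first replace the fold by one membrane in a hard wedge, and then replace the wedge by a spatially uniform potential. They leave the accuracy of this mean-field step open. We know of no later work that removes it.

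Two effects are absent from (1). First, collisions concentrate near the crease, where the gap is much smaller than its average. Second, the slope of a membrane along a hinge is a logarithmically correlated random field. Its extremes are large, so contact persists at angles well above the thermal angle $\sqrt{k_BT/\kappa}$.

Several earlier works bear on this problem. Helfrich's law has been applied locally, as an approximation, to membrane junctions [3], and a membrane pinned to a wall at one point is studied in [4]. For lattice membranes there are rigorous bounds on confinement between parallel walls [5] and on positivity with clamped edges [6]. We borrow from [6] the device of shifting a symmetric event.

The closest mathematical results concern the Gaussian free field above a wall, which is governed by tension instead of bending. The idea that a field rises to clear its own minima is developed in [7]. Costs of the form $(t-c\log t)^2$ were established on trees in [8] and in the plane by Fels, Louidor and Wu [9] and Fels, Louidor and Ma [10]. The last two papers separate a mean mode from a remainder with a doubly exponential tail, as we do. None of these works treats a hinge or obtains a torque.

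In this paper we put $\sigma=\sqrt{2k_BT/\kappa}$, consider flaps with $\sigma\ell\gg d_0$, and:

- Determine the free energy and torque of the wedge of [1], up to absolute constant factors, without the mean-field step (Result 1).
- Treat the original self-contact constraint, without the wedge, and prove that for $\sigma\le\theta\le\theta_*-\sigma$ the torque is
$$
\mathcal T=\frac{3\kappa\ell_v}{2\ell}\Big[\theta_*-\theta-\frac{\sigma}{\sqrt\pi}\log\frac{\theta_*-\theta}{\sigma}+O(\sigma)\Big],\tag{2}
$$
where $\theta_*=\frac{\sigma}{\sqrt\pi}\big[\log N-\frac34\log(1+\log N)\big]$ and $N=\sigma\ell/d_0$ (Result 2).
- Derive the folded angle, stability threshold and Arrhenius exponent of a weakly adhesive fold, with no adjustable constant (Result 3 and Section 4).

## 2. Statistical mechanics of hinged membranes

### 2.1 Energetics

Let $h_1,h_2$ be the displacements of the flaps, with $u\in[0,\ell]$ measured from the crease and $v$ along it. Each flap has energy $\frac\kappa2\int(\Delta h_i)^2$. Like the modes retained in [1], the $h_i$ are periodic in $v$ and vanish at $u=0$ and $u=\ell$. We keep all such modes, with no cutoff. As in [1], the crease and van der Waals energies depend only on $\theta$, so they factor out of the partition function. At small angles the gap is $d_0+\theta u+h_1-h_2$.

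Define

$$
x=\frac u\ell,\quad y=\frac v\ell,\quad \lambda=\frac{\ell_v}{\ell},\quad \varepsilon=\frac{d_0}{\sigma\ell},\quad s=\frac\theta\sigma,\quad X=\frac{h_1-h_2}{\sigma\ell}.
$$

The sum $h_1+h_2$ decouples, and $X$ has Boltzmann weight $e^{-\|X\|^2/2}$ with $\|X\|^2=\int(\Delta X)^2$. Before contact is imposed, $X$ is therefore the continuous centered Gaussian field with covariance

$$
\mathbb E\,X(x,y)X(x',y')=\frac2\lambda\sum_{Q}\frac{\sin qx\,\sin qx'\,e^{ik(y-y')}}{|Q|^4}.\tag{3}
$$

Here $Q=(q,k)$, with $q\in\{\pi,2\pi,\dots\}$ and $k\in(2\pi/\lambda)\mathbb Z$. This kernel is nonnegative, because it is the Dirichlet Green's function of $-\Delta$ composed with itself.

The $y$-average $\bar X(x)$ is independent of $X-\bar X$. Its covariance is the Green's function of a simply supported beam:

$$
\mathbb E\,\bar X(x)\bar X(x')=\frac{x(1-x')\,[1-(1-x')^2-x^2]}{6\lambda},\qquad x\le x'.\tag{4}
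$$

Put $b(x)=\varepsilon+sx$. We consider three entropic free energies, in units of $k_BT$:

$$
G=-\log\mathbb P(X\ge-b),\qquad G_f=-\log\mathbb P(X-\bar X\ge-b),\qquad G_w=-\log\mathbb P(|X|\le b).
$$

Each inequality must hold at every point. The first is the plain self-contact constraint. The second adds $\bar X\equiv0$, which expresses the assumption in [1] that the flaps are flat on average. The third is the hard wedge. The torque is $-(k_BT/\sigma)G'(s)$, and statements about derivatives hold for both one-sided derivatives.

Throughout, $\lambda\ge1$ and $\varepsilon$ is below an absolute constant. The constants $c,C$, and those implied by $O(\cdot)$ and by $\asymp$ (two-sided bounds), are absolute. Set

$$
\gamma=\pi^{-1/2},\qquad m(n)=\gamma\big[\log n-\tfrac34\log(1+\log n)\big],\qquad s_*=m(1/\varepsilon)=\theta_*/\sigma .
$$

For $n\ge1$, the derivative of $m$ with respect to $\log n$ lies in $[\gamma/4,\gamma]$.

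### 2.2 Three estimates

We use the following published facts about centered Gaussian fields. Here $\mathcal K,\mathcal K'$ are closed, symmetric, convex sets.

1. Gaussian measures are log-concave [11]. Hence the three free energies are convex, as well as nonincreasing, in $b$.
2. For $\varphi$ of finite energy satisfying the edge conditions, the Cameron–Martin and Anderson inequalities [11] give
$$e^{-\|\varphi\|^2/2}\,\mathbb P(\mathcal K)\le\mathbb P(\mathcal K+\varphi)\le\mathbb P(\mathcal K).$$
The right inequality holds for any shift, so conditioning on $\bar X$ gives $G_f\le G_w$.
3. $\mathbb P(\mathcal K\cap\mathcal K')\ge\mathbb P(\mathcal K)\mathbb P(\mathcal K')$ (Royen [12]).
4. If the covariance is nonnegative, increasing events are positively correlated (Pitt [13]).
5. Let $U$ be a process on an interval of length $r\ge2\delta$. Suppose its covariance is $\frac1{2\pi}\log\frac{r}{\max(\delta,|y-y'|)}+O(1)$, and $\mathbb E(U(y)-U(y'))^2\le C|y-y'|/\delta$ for $|y-y'|\le\delta$. Then
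$$
\mathbb P\big(|\max U-m(r/\delta)|\ge z\big)\le Ce^{-cz}.\tag{5}
$$
This is Theorem 1.1 of Acosta [14] in dimension one, rescaled. For bounded $r/\delta$ it follows from the Dudley and Borell inequalities.

The next three estimates are proved in the appendices. They hold for every value of $\varepsilon$ in the stated ranges.

**(E1) Local confinement.** If $\omega(x)>0$ is 1-Lipschitz, then $-\log\mathbb P(|X|\le\omega)\le C\lambda\int_0^1\omega^{-2}dx$.

**(E2) Confinement at the hinge.** There is a constant $A_0$ such that, for $0<\varepsilon\le r\le\frac12$, the event

$$
\mathcal K(\varepsilon,r)=\big\{|X|\le\varepsilon+(m(r/\varepsilon)+A_0)x\ \text{ for }x\le r,\quad |X|\le x\ \text{ for }x\ge r\big\}
$$

has probability at least $e^{-C\lambda/r}$. Moreover, $G_w(s_*+z)\le C\lambda e^{-cz}$ for $z\ge A_0$.

**(E3) The deepest dip.** Let $\bar Y=\bar X(\varepsilon)/\varepsilon$ and $M=\max_y[\bar Y-X(\varepsilon,y)/\varepsilon]$. There is a constant $C_1$ such that, for $C_1\varepsilon\le r\le1$ and $0\le\beta\le\lambda/r$,

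$$
\mathbb E\,e^{-\beta M}\le e^{-\beta[m(r/\varepsilon)-C]}.
$$

### 2.3 Flat flaps and the wedge revisited

We bound $G_w$ from above and $G_f$ from below by multiples of

$$
\Gamma(s)=\frac{\lambda\,(1+s)^{1/4}\,e^{-\sqrt\pi\,s}}{\varepsilon(\varepsilon+s)}.
$$

*Small angles.* Let $K$ be a large constant, $s_0=1/(8K)$, $\varepsilon\le s_0$ and $-\varepsilon/2\le s\le s_0$. Estimate (E1) gives $G_w\le C\lambda/[\varepsilon(\varepsilon+s)]$.

For the lower bound, cut the strip into columns $[x_i,x_{i+1}]$ of width $\delta_i=Kb(x_i)$, starting at $x_0=0$ and continuing while they fit. They cover $[0,\frac34]$, and $\frac12\le b/b(x_i)\le\frac32$ on column $i$. Place $n_i=\lfloor\lambda/\delta_i\rfloor$ disjoint squares of side $\delta_i$ in that column. Their total number satisfies

$$
n\ge c\lambda K^{-2}\int_0^{3/4}b^{-2}dx\ge\frac{c\lambda}{K^2\varepsilon(\varepsilon+s)}.
$$

Fix a smooth $\phi$, compactly supported in the unit square, with $\|\phi\|=1$ and $\int\phi\,dy=0$ for each $x$. On square $j$, of side $\delta_i$ and corner $p_j$, put $\phi_j(p)=\delta_i\phi((p-p_j)/\delta_i)$. The variables

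$$
\xi_j=\int X\,\Delta^2\phi_j=\int(X-\bar X+b)\,\Delta^2\phi_j
$$

are independent standard normals. If $X-\bar X+b\ge0$, then in column $i$

$$
\sum_j|\xi_j|\le C\delta_i^{-3}\int_{\rm column}(X-\bar X+b)=C\delta_i^{-3}\lambda\int_{x_i}^{x_{i+1}}b\,dx\le\frac{C'n_i}{K},
$$

with $C'$ independent of $K$. Choose $K\ge2C'$. The constraint then forces $\sum_j|\xi_j|\le n/2$ over all squares. Since $\mathbb E|\xi_j|>\frac12$, this has probability at most $e^{-cn}$. Hence $G_f\ge c\Gamma$.

*Large angles.* Let $s_1\le s\le s_*-C_0$, where $s_1$ and $C_0$ are large constants. Whenever $m(r/\varepsilon)=s+O(1)$, we have $r/\varepsilon\asymp s^{3/4}e^{\sqrt\pi s}$, and so $\lambda/r\asymp\Gamma$.

Choose $r$ with $m(r/\varepsilon)=s-A_0$. Then $\mathcal K(\varepsilon,r)\subset\{|X|\le b\}$, and (E2) gives $G_w\le C\Gamma$.

Next, the flat constraint on the line $x=\varepsilon$ says that $M\le s+1$. Choose $r$ with $m(r/\varepsilon)=s+C+2$, where $C$ is the constant in (E3). Markov's inequality with $\beta=\lambda/r$ gives $G_f\ge\lambda/r\ge c\Gamma$.

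On $[s_0,s_1]$ we have $\Gamma\asymp\lambda/\varepsilon$, so monotonicity covers the remaining angles.

*The torque.* Let $s\ge0$ and $l=\min(1,\varepsilon+s)$. Then $\Gamma(s-l/2)\le C\Gamma(s)$, and $\Gamma(s+Bl)\le C\Gamma(s)/B$ for $B\ge1$. Convexity gives

$$
\frac{G_f(s)-G_f(s+Bl)}{Bl}\le-G_f'(s)\le\frac{2G_f(s-l/2)}{l},
$$

and likewise for $G_w$. Take $B$ large and enlarge $C_0$ accordingly. Both sides are then of order $\Gamma/l$.

Together with the last part of (E2), this proves the following.

**Result 1.** *For $-\varepsilon/2\le s\le s_*-C_0$ we have $G_f\asymp G_w\asymp\Gamma(s)$. For $0\le s\le s_*-C_0$, both torques satisfy*

$$
\mathcal T\asymp\frac{(k_BT)^2\,\ell^2\ell_v}{\kappa\,d_0\,(d_0+\theta\ell)^2}\Big(1+\frac\theta\sigma\Big)^{5/4}e^{-\sqrt\pi\,\theta/\sigma}.\tag{6}
$$

*For $s\ge s_*-C_0$, all three free energies are at most $C\lambda e^{-c(s-s_*)}$.*

Thus (1) has the right order for parallel flaps. For $0\le\theta\le\sigma$, however, it underestimates the free energy and torque by a factor of order $1+\theta\ell/d_0$. At a fixed positive angle, the mean-field torque per unit crease length vanishes as $\ell\to\infty$, whereas (6) stays bounded away from zero.

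### 2.4 Flaps that are free to bow

We now turn to $G$. Let $-\varepsilon/2\le s\le s_*-1$, and put

$$
t=s_*-s,\qquad \tau=t-\gamma\log t\in[t/2,\,t].
$$

The gap at the far edge is $\varepsilon_1=\varepsilon+s$, and it matters only when it is very small. Put $\tau_1=m(1/\varepsilon_1)-\gamma\log t$ if $\varepsilon_1\le\varepsilon^{1/4}$, and $\tau_1=0$ otherwise. Then $\tau_1\le\tau+C$.

Since $t\le C\log(1/\varepsilon)$, any $r\asymp1/t$ satisfies

$$
m(r/\varepsilon)=s+\tau+O(1),\qquad m(r/\varepsilon_1)=\tau_1+O(1),\tag{7}
$$

the second relation holding when $\varepsilon_1\le\varepsilon^{1/4}$. We shall compare $G$ with

$$
\mathcal E=\tfrac\lambda2\big[3\tau^2+(2\tau_1-\tau)_+^2\big].
$$

*Upper bound.* Write $\mathcal G(g)=-\log\mathbb P(X\ge-g)$, so that $G=\mathcal G(b)$. For later use we treat the narrower gap $b-t\chi/4$, where $\chi=x^2\mathbf 1_{x\le1/2}$. Take $r=1/(4t)$, a large constant $A$, and

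$$
\varphi=a_0\,x(1-x)^2+a_1\,x^2(1-x),\qquad a_0=\tau+A,\qquad a_1=\max(\tau_1,\tau/2)+A.
$$

Then $\frac12\|\varphi\|^2=\frac\lambda2[3a_0^2+(2a_1-a_0)^2]=\mathcal E+O(\lambda t)$. We bound $g=b-t\chi/4+\varphi$ from below.

- For $x\le r$, we have $g\ge\varepsilon+(s+\tau+A/2-1)x$. By (7), this is at least $\varepsilon+(m(r/\varepsilon)+A_0)x$.
- For $r\le x\le\frac12$, we have $g\ge a_0x/4-tx/8\ge x$.
- For $x>\frac12$ and $s\ge1$, we have $g\ge b\ge x$.
- For $x>\frac12$ and $s<1$, put $x'=1-x$ and $\varepsilon'=\min(\varepsilon_1,r)$. Then $m(r/\varepsilon')\le\max(\tau_1,\tau/2)+C$. This follows from (7) if $\varepsilon_1\le\varepsilon^{1/4}$, and otherwise from $m(r/\varepsilon')\le\frac\gamma4\log\frac1\varepsilon\le\tau/2$. As in the first two cases, $g\ge\varepsilon'+(m(r/\varepsilon')+A_0)x'$ for $x'\le r$, and $g\ge x'$ for $r\le x'<\frac12$.

Hence $|X|\le g$ on $\mathcal K(\varepsilon,r)$, intersected when $s<1$ with the mirror image of $\mathcal K(\varepsilon',r)$. By (E2) and Royen's inequality, this event has probability at least $e^{-C\lambda t}$. Shifting it by $\varphi$ gives

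$$
G\le\mathcal G(b-t\chi/4)\le\mathcal E+C\lambda t.\tag{8}
$$

*Lower bound.* The constraint on the line $x=\varepsilon$ reads

$$
\bar Y-M+s+1\ge0.\tag{9}
$$

If $\varepsilon_1\le\varepsilon^{1/4}$, define $\bar Y_1,M_1$ in the same way from $X(1-\varepsilon_1,y)/\varepsilon_1$. The constraint on that line gives $\bar Y_1-M_1+2\ge0$.

The pair $(\bar Y,\bar Y_1)$ is independent of $(M,M_1)$. By (4), its variances are at most $1/(3\lambda)$ and its covariance is at most $1/(6\lambda)$. For $0\le\alpha_0,\alpha_1\le5t$, Markov's inequality gives

$$
e^{-G}\le e^{\lambda(\alpha_0^2+\alpha_0\alpha_1+\alpha_1^2)/6}\;\mathbb E\,e^{-\lambda\alpha_0(M-s-1)-\lambda\alpha_1(M_1-2)}.
$$

Apply Cauchy–Schwarz, then (E3) with $r=1/(10t)$, and then (7):

$$
G\ge\lambda\Big[\alpha_0\tau+\alpha_1\tau_1-\tfrac16(\alpha_0^2+\alpha_0\alpha_1+\alpha_1^2)\Big]-C\lambda t.
$$

If $2\tau_1\le\tau$, take $(\alpha_0,\alpha_1)=(3\tau,0)$, which does not use the far edge. Otherwise take $(4\tau-2\tau_1,\,4\tau_1-2\tau)$. In both cases,

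$$
G\ge\mathcal E-C\lambda t.\tag{10}
$$

*The slope at the crease.* Convexity alone would now give the torque only to within $O(\lambda\sqrt t)$. To do better, let $s\ge1$, so that $\tau_1=0$, and let $\langle\cdot\rangle$ be the average under the constraint.

Jensen's inequality gives $\langle\Xi\rangle\le G+\log\mathbb Ee^\Xi$ for any variable $\Xi$. For centered Gaussian $\Xi$, optimizing over multiples of $\Xi$ gives $|\langle\Xi\rangle|\le\sqrt{2G\operatorname{Var}\Xi}$. By (8), it follows that $\langle\bar Y\rangle\le\tau+C$.

For the reverse bound, take $\Xi=3\lambda\tau\bar Y-\beta M$ with $\beta=10\lambda t$. Using (9) on the left, and (7), (8) and (E3) on the right,

$$
3\lambda\tau\langle\bar Y\rangle-\beta\big(\langle\bar Y\rangle+s+1\big)\le3\lambda\tau^2-\beta(s+\tau-C).
$$

This rearranges to $(\beta-3\lambda\tau)(\tau-\langle\bar Y\rangle)\le C\beta$, so $\langle\bar Y\rangle\ge\tau-C$.

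Let $Z=\bar X'(0)$. By (4), $\operatorname{Var}(Z-\bar Y)=\varepsilon/(3\lambda)$, so $|\langle Z-\bar Y\rangle|\le Ct\sqrt\varepsilon\le C$. Therefore

$$
\langle Z\rangle=\tau+O(1).\tag{11}
$$

*The torque.* Let $\partial(f)$ be the one-sided derivative of $\mathcal G$ at $b$ in the direction $f$. It is sublinear and nonincreasing in $f$. The two one-sided values of $-G'(s)$ are $-\partial(x)\le\partial(-x)$.

Put $\psi=\frac12x(1-x)(2-x)$. Integration by parts gives $\int\Delta X\,\Delta\psi=3\lambda Z$ and $\|\psi\|^2=3\lambda$. The Cameron–Martin formula then reads

$$
e^{-\mathcal G(b+\alpha\psi)}=e^{-G}\big\langle e^{3\lambda\alpha Z-3\lambda\alpha^2/2}\big\rangle,
$$

so $\partial(\mp\psi)=\pm3\lambda\langle Z\rangle$. With $\chi_1=x\mathbf 1_{x>1/2}$, we have $\psi\le x\le\psi+2\chi+\chi_1$. Hence

$$
3\lambda\langle Z\rangle\le-G'(s)\le3\lambda\langle Z\rangle+2\partial(-\chi)+\partial(-\chi_1).
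$$

By convexity, (8) and (10),

$$
\partial(-\chi)\le\tfrac4t\big[\mathcal G(b-t\chi/4)-G\big]\le C\lambda.
$$

Finally, $b-\chi_1/2\ge\frac14$ for $x>\frac12$. Thus $X\ge-b$ and $X\ge-\frac14$ together imply $X\ge-(b-\chi_1/2)$. Pitt's inequality and (E1) give

$$
\partial(-\chi_1)\le2\big[\mathcal G(b-\chi_1/2)-G\big]\le-2\log\mathbb P(X\ge-\tfrac14)\le C\lambda .
$$

We have proved the following.

**Result 2.** *For $-\varepsilon/2\le s\le s_*-1$,*

$$
G=\tfrac\lambda2\big[3\tau^2+(2\tau_1-\tau)_+^2\big]+O(\lambda t).\tag{12}
$$

*For $1\le s\le s_*-1$, we have $-G'(s)=3\lambda\tau+O(\lambda)$. In physical units this is (2).*

The mechanism is visible in (11). The flaps bow until their mean opening at the crease, $\theta+\sigma\langle Z\rangle$, equals $\theta_*-\gamma\sigma\log t+O(\sigma)$. This opening barely depends on $\theta$, so $\theta_*$ acts as an entropic contact angle. The torque is the elastic moment needed to maintain it, which explains why it grows with $\kappa$.

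At $\theta=0$, (12) gives $G\sim(2\lambda/\pi)\log^2N$, whereas (1) is of order $\lambda N^2$ in the same units. At $\theta=\theta_*/2$ the error in (1) has the opposite sign: the torque (2) exceeds the mean-field torque by a factor of order $\log^4N$.

## 3. Stability of the fold

We now add the crease and van der Waals energies, keeping the assumption of [1] that the flaps are flat on average. For angles far below its rest angle, the crease exerts a constant opening moment $J$ per unit length. Sheets of thickness $a\le d_0$ and Hamaker constant $C_W$ have binding energy per unit area

$$
W(d)=\frac{C_W}{12\pi}\Big[\frac1{d^2}-\frac2{(d+a)^2}+\frac1{(d+2a)^2}\Big].
$$

This attraction also concentrates near the crease, so we integrate it along the flap instead of evaluating it at the average gap:

$$
\mathcal A(\theta)=-J\ell_v\theta-\ell_v\int_0^\ell W(d_0+\theta u)\,du+k_BT\,G_f,\qquad\theta\ge0.
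$$

Define

$$
w=\int_{d_0}^\infty W=\frac{C_Wa^2}{6\pi d_0(d_0+a)(d_0+2a)},\qquad \rho=\frac{\kappa wd_0}{2(k_BT)^2},\qquad\theta_b=\sigma s_b=\sqrt{w/J}.
$$

*Balance of torques.* Differentiation gives

$$
\mathcal A'(\theta)=\frac{w\ell_v}{\sigma^2}\big[T_v-T_h-s_b^{-2}\big],\qquad T_v=\frac1{ws^2}\int_0^{\theta\ell}z\,|W'(d_0+z)|\,dz,\qquad T_h=-\frac{\varepsilon\,G_f'}{\lambda\rho}.
$$

We have $|W'(d)|\asymp wd_0^3/d^5$ for $d\ge d_0$, and $\int_0^\infty z|W'(d_0+z)|\,dz=w$. Hence $T_v\asymp(\varepsilon+s)^{-2}$ and $T_v\le s^{-2}$, with $T_v=s^{-2}(1+O(\varepsilon^3))$ for $s\ge1$. Result 1 then gives

$$
T_h/T_v\asymp\rho^{-1}(1+s)^{5/4}e^{-\sqrt\pi s},\qquad0\le s\le s_*-C_0.\tag{13}
$$

For strong adhesion, entropy is therefore a relative correction of size $O(1/\rho)$ throughout this range.

*Weak adhesion.* Let $L=\log(1/\rho)$ and

$$
\theta_f=\sigma s_f=\sqrt{\frac{2k_BT}{\pi\kappa}}\,\Big(L+\tfrac54\log L\Big).
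$$

Consider the limit $\rho\to0$, $s_*-s_f\to\infty$, with $\vartheta=\theta_f/\theta_b$ fixed. In this limit $\varepsilon\le\rho$, and constants may depend on $\vartheta$.

The right side of (13) is of order one at $s_f$, and its logarithmic derivative is below $-\frac12$. So there is a constant $C_2$ such that $\mathcal A$ decreases for $s\le s_f-C_2$.

If $\vartheta>1$, then $T_v\le s^{-2}<s_b^{-2}$ for all larger $s$, and $\mathcal A$ keeps decreasing. If $\vartheta<1$, then (13) makes $\mathcal A'$ positive at $s=s_f+z$ for a large constant $z$. There is then a local minimum at $s_f+O(1)$.

Define the barrier by $\Delta\mathcal A=\max_{0\le\theta'\le\theta}[\mathcal A(\theta)-\mathcal A(\theta')]$. Only angles with $s\ge s_f-C_2$ matter. For these, Result 1 gives $k_BT\,G_f\le Cw\ell_v/(\theta_fL)$, and so

$$
\mathcal A(\theta)=-w\ell_v\Big[\frac{\theta}{\theta_b^2}+\frac1\theta+O\Big(\frac1{\theta_fL}\Big)\Big].\tag{14}
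$$

The explicit part of (14) increases up to $\theta_b$ and decreases afterwards. Evaluating it at $\theta_f-C_2\sigma$ and at $\theta_b$ completes the proof of the following.

**Result 3.** *In the limit above, no folded minimum with $\theta\ge0$ exists if $\vartheta>1$. If $\vartheta<1$, there is a folded minimum at $\theta_f+O(\sigma)$, and*

$$
\Delta\mathcal A=\frac{w\ell_v}{\theta_f}\Big[(1-\vartheta)^2+O(1/L)\Big].\tag{15}
$$

The stability threshold is thus $J\theta_f^2=w$. The unknown constants in Result 1 drop out at leading order, because they only shift the folded angle by $O(\sigma)$.

The angle $\theta_f$ does not depend on $\ell$. The free energy of [1] has no such state for long flaps. At any fixed positive angle, its entropic and van der Waals torques per unit crease length both vanish as $\ell\to\infty$.

## 4. Thermally activated unfolding

Following [1], let $\theta$ undergo overdamped diffusion in the potential $\mathcal A$, with rotational diffusivity $D_r$. Take $\vartheta<1$ and a reflecting boundary at $\theta=0$. The mean time to pass from $\theta_f$ to $2\theta_b$ is [15]

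$$
t_u=\frac1{D_r}\int_{\theta_f}^{2\theta_b}d\theta\int_0^\theta d\theta'\;e^{[\mathcal A(\theta)-\mathcal A(\theta')]/k_BT}.
$$

The double integral is at most $4\theta_b^2e^{\Delta\mathcal A/k_BT}$. For a lower bound, keep only $\theta\in[\theta_b,\theta_b+\sigma]$ and $\theta'\in[\theta_f,\theta_f+\sigma]$, and use (14). The two bounds give

$$
\log\frac{D_rt_u}{\sigma^2}=\frac{w\ell_v}{k_BT\,\theta_f}\Big[(1-\vartheta)^2+O(1/L)\Big]+O(\log L).\tag{16}
$$

To leading order, the Arrhenius exponent is proportional to the crease length and independent of the flap length.

## 5. Closure

The entropic torque of a fold is set by contact near its crease. Treating that contact exactly replaces the mean-field torque by (6) for flat flaps and by (2) for flaps that may bow.

These results are rigorous within the harmonic, small-angle model, whose physical use requires $\theta_*\ll1$. They concern long flaps, and we have not computed the absolute constants. In particular, the small graphene example of [1] has $\varepsilon\approx1.3$ and lies outside their range. Sections 3 and 4 retain two assumptions of [1]: adhesion is evaluated on the mean geometry, and $\theta$ is the only slow variable. Free outer edges, creases that resist local rotation, and in-plane stretching remain to be treated.

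## Appendix A. Covariance of the slope

Let $Y(p)=X(p)/x$ for $p=(x,y)$. We prove three bounds. First, for $|y-y'|\le\frac12$ and $D=\max(x,x',|y-y'|)$,

$$
\mathbb E\,Y(p)Y(p')=\tfrac1{2\pi}\log(1/D)+O(1).\tag{A1}
$$

Second, if $x,x',x''\ge\delta$ and $h=|p-p'|\le\delta$,

$$
\mathbb E\,(Y(p)-Y(p'))^2\le C(h/\delta)^{3/2},\qquad\big|\mathbb E\,(Y(p)-Y(p'))Y(p'')\big|\le Ch/\delta.\tag{A2}
$$

Third, whenever $p\pm e$ lie in the strip,

$$
\operatorname{Var}\big[2X(p)-X(p+e)-X(p-e)\big]\le C|e|^2.\tag{A3}
$$

We estimate sums over $Q$ on dyadic shells $|Q|\asymp R\ge1$, each containing at most $C\lambda R^2$ modes. Put $e_Q(p)=e^{iky}\sin(qx)/x$. Then $|e_Q|\le\min(q,1/x)$ and $|\nabla e_Q|\le C|Q|\min(|Q|,1/x)$.

By (3), the two left sides of (A2) are at most

$$
C\sum_RR^{-2}\min(1,Rh)^j\min(R,1/\delta)^2,
$$

with $j=2$ and $j=1$ respectively. These sums are at most $C(h/\delta)^2\log(2\delta/h)$ and $Ch/\delta$, which proves (A2). The left side of (A3) is at most $C\sum_RR^{-2}\min(1,R|e|)^4\le C|e|^2$.

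For (A1), write $|Q|^{-4}=\Pi(Q)+(|Q|^2+D^{-2})^{-2}$, where $0\le\Pi\le2|Q|^{-4}\min(1,(|Q|D)^{-2})$.

In the part containing $\Pi$, replace $e_Q(p)\overline{e_Q(p')}$ by $q^2$. The difference is at most $C|Q|^2\min(1,|Q|D)$, so the total error is $O(1)$. Since $\nabla(q^2\Pi)=O(|Q|^{-3})$, the sum may be replaced by an integral:

$$
\frac2\lambda\sum_Qq^2\Pi=\frac1{\pi^2}\int_{q>0,\,|Q|>1}q^2\Pi\,dQ+O(1)=\frac1{2\pi}\log\frac1D+O(1).
$$

It remains to show that the other part is $O(1)$. If $D=\max(x,x')$, this follows from $|e_Q(p)e_Q(p')|\le|Q|\min(|Q|,1/D)$. If $D=|y-y'|$, use Poisson summation in $k$. The inverse Fourier transform of $(k^2+\nu^2)^{-2}$ is

$$
g_\nu(y)=\frac{(1+\nu|y|)e^{-\nu|y|}}{4\nu^3}.
$$

With $\nu^2=q^2+D^{-2}$, this part is at most $C\sum_qq^2\nu^{-3}e^{-\nu D/2}\le CD\sum_qe^{-qD/2}\le C$.

## Appendix B. Confinement estimates

*Proof of (E1).* We use a Schauder expansion, a standard method for small-ball bounds [16]. Divide the strip into $\lceil\lambda\rceil$ equal rectangles of width one. Cut each along a diagonal, and refine the triangles repeatedly at their edge midpoints.

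Since $X$ vanishes at the initial nodes, $X=\sum_pc_p\Lambda_p$. Here $p$ runs over the interior nodes created at each mesh size $\delta=2^{-j}$, $j\ge1$. The $\Lambda_p$ are hat functions, whose sum at each level is at most one. The coefficient $c_p$ is half a second difference, so $\operatorname{Var}c_p\le C\delta^2$ by (A3).

Let $z_p$ be the minimum of $\omega/\delta$ on $I_p=[x_p-\delta,x_p+\delta]$. Require $|c_p|\le c_0\delta\min(z_p^{1/2},z_p^{3/2})$ for every $p$. Writing $z=\omega(x)/\delta$, we then have

$$
|X(x,y)|\le c_0\,\omega(x)\sum_\delta\min(z^{-1/2},z^{1/2})\le\omega(x)
$$

for a small constant $c_0$.

The negative log-probability of one requirement is at most $C\log(2/z_p)$ if $z_p\le1$, and at most $Ce^{-cz_p}$ otherwise. With $f(z)=[z(1+z)]^{-3/2}$, both are at most

$$
C\int_0^1f(z_p+\zeta)\,d\zeta\le\frac C\delta\int_{I_p}f(\omega/\delta)\,dx,
$$

where the last step uses the Lipschitz condition. At most $2\lambda/\delta$ nodes of a given level share the same $x_p$. By Royen's inequality, the total cost is at most

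$$
C\lambda\int_0^1\sum_\delta\delta^{-2}f(\omega/\delta)\,dx\le C\lambda\int_0^1\omega^{-2}dx.\qquad\square
$$

*Proof of (E2).* Fix a block $I=[y_0,y_0+r]$ and put $V=Y-Y(r,y_0)$. Consider a slice $[\delta,2\delta)\times I$ with $\delta=2^{-i}r$, $i\ge1$.

For $x\in[\delta,2\delta)$, let $x_l$ be the largest point of $\delta+2^{-l}\delta\,\mathbb Z$ not exceeding $x$. Take weights $\alpha_l\propto2^{-l/4}$, $l\ge1$, with sum one. Then

$$
V(x,y)=\sum_{l\ge1}\alpha_lU_{l,x_l}(y),\qquad U_{l,x_l}(y)=V(\delta,y)+\frac{Y(x_l,y)-Y(x_{l-1},y)}{\alpha_l}.
$$

By (A1) and (A2), $V(\delta,\cdot)$ satisfies the hypotheses of (5). By (A2), the added term has bounded variance and bounded covariance with $V(\delta,\cdot)$. Its mean-square increment over a distance $h\le\delta$ is at most $C2^{l/2}\min(2^{-l},h/\delta)^{3/2}\le Ch/\delta$. Thus (5) applies uniformly to all $\pm U_{l,x_l}$.

There are $2^l$ such processes at level $l$. Take a union bound with thresholds $m(r/\delta)+z+Bl$, where $B$ is a large constant. Since $\sum_ll\alpha_l<\infty$, we obtain

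$$
\mathbb P\Big(\sup_{\rm slice}|V|>m(r/\delta)+z\Big)\le Ce^{-cz}.
$$

On the slice $\varepsilon/x\ge\varepsilon/(2\delta)$, and the bounds on the slope of $m$ give

$$
m(r/\varepsilon)+\frac{\varepsilon}{2\delta}-m(r/\delta)\ge\frac\gamma4\Big|\log\frac\delta\varepsilon\Big|-C.
$$

We may therefore sum over the slices:

$$
\mathbb P\big(|V|\le\varepsilon/x+m(r/\varepsilon)+z\ \text{ on }(0,r]\times I\big)\ge1-Ce^{-cz}.\tag{B1}
$$

Fix $z$ so that this probability is at least $\frac12$. Intersect these events over $\lceil\lambda/r\rceil$ blocks covering the crease, and also with $\{|X|\le\max(x,r)\}$. The last event implies $|Y(r,y_0)|\le1$, and by (E1) it has probability at least $e^{-C\lambda/r}$. Royen's inequality gives the first claim, for any $A_0\ge z+1$.

For the second claim take $r=\frac12$. The supremum of $|Y|$ on $[\frac12,1]\times I$ has Gaussian tails, by (A1), (A2) and the Dudley and Borell inequalities. Together with (B1), this shows that $|X|\le\varepsilon+(s_*+z)x$ on $[0,1]\times I$ with probability at least $1-Ce^{-cz}$. Royen's inequality over $\lceil2\lambda\rceil$ blocks completes the proof. $\square$

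## Appendix C. The deepest dip

To prove (E3), we extract from $Y(\varepsilon,\cdot)$ a component with a finite range of dependence. We say that a stationary process has spectrum $S$ if its covariance is $\lambda^{-1}\sum_kS(k)e^{iky}$. All spectra are even, and we may assume $\varepsilon\le\frac14$.

*The spectrum.* By the method of images, $Y(\varepsilon,\cdot)$ has spectrum

$$
S(k)=\varepsilon^{-2}\sum_{j\in\mathbb Z}\big[g_k(2j)-g_k(2j+2\varepsilon)\big],\qquad k>0.
$$

The terms $\pm j\ne0$ combine into second differences of $g_k$, and $g_k''(y)=(ky-1)e^{-ky}/(4k)$ for $y>0$. Hence, for $k\ge1$,

$$
2kS(k)=H(\varepsilon k)+O(e^{-k}),\qquad H(z)=\frac{1-(1+2z)e^{-2z}}{2z^2}.
$$

We have $(1+2z)^{-2}\le H(z)\le\min(1,1/(2z^2))$, the lower bound following from $e^{2z}\ge1+2z+2z^2$.

*A finite-range component.* Let $\eta$ be the cubic spline with Fourier transform $\hat\eta(z)=\frac34\big(\frac{\sin(z/4)}{z/4}\big)^4$. It is Lipschitz and supported on $[-1,1]$, with $\eta(0)=1$. The decreasing function $\Psi(z)=\frac1\pi\int_z^\infty\hat\eta$ satisfies

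$$
\max\big(1-Cz,\ c(1+z)^{-3}\big)\le\Psi(z)\le(1+cz)^{-3}.
$$

We can therefore fix $B\ge1$ with $\Psi(Bz)\le H(z)$ for all $z\ge0$.

Let $r_1=c_1r$, where $c_1$ is a small constant, and set $C_1=2B/c_1$. Let $F$ be the centered Gaussian process with covariance $\frac1{2\pi}\int_{B\varepsilon}^{r_1}\eta(y/\zeta)\,d\zeta/\zeta$. It has range $r_1$, and on intervals of length $r_1$ it satisfies the hypotheses of (5) with $\delta=\varepsilon$. Its spectrum obeys

$$
S_F\le Cr_1,\qquad2kS_F(k)=\Psi(B\varepsilon k)-\Psi(r_1k)\quad(k>0).
$$

We claim that, for $k\ne0$,

$$
0\le S(k)-S_F(k)\le\frac{C}{r_1k^2}+\frac{C\varepsilon}{1+\varepsilon^2k^2}.\tag{C1}
$$

For $k$ above a large constant $k_0$, write

$$
2k(S-S_F)=\big[H(\varepsilon k)-\Psi(B\varepsilon k)\big]+\big[\Psi(r_1k)+O(e^{-k})\big].
$$

The first bracket lies between $0$ and $C\varepsilon k/(1+\varepsilon^2k^2)$. Since $\Psi(r_1k)\ge c(1+k)^{-3}$, the second lies between $0$ and $2\Psi(r_1k)\le C/(r_1k)$. For $0<k\le k_0$, (3) gives $c\le S\le\frac13$, while $S_F\le Cc_1$. This proves (C1) for small $c_1$.

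Thus $\bar Y-Y(\varepsilon,\cdot)$ has the law of $F-\bar F+P$. Here $\bar F$ is the average of $F$, and $P$ is an independent Gaussian process with spectrum $S-S_F$ for $k\ne0$ and no zero mode.

*Averaging over arcs.* Divide the $y$-circle into $n=\lfloor\lambda/(2r_1)\rfloor$ equal arcs. Let $y_j$ maximize $F$ on the initial segment, of length $r_1$, of arc $j$. The values $F(y_j)$ are independent and satisfy (5). Moreover,

$$
M\ge\frac1n\sum_jF(y_j)-\bar F+\frac1n\sum_jP(y_j),\qquad\operatorname{Var}\bar F\le\frac Cn.\tag{C2}
$$

Given $F$, the last average has variance $\lambda^{-1}\sum_{k\ne0}(S-S_F)|\mu_k|^2$, where $\mu_k=\frac1n\sum_je^{-iky_j}$. We bound this using the two terms of (C1).

- Each arc contains one point, so the empirical distribution function of the $y_j$ differs from $y/\lambda$ by at most $1/n$. Parseval's identity gives $\sum_{k\ne0}|\mu_k|^2/k^2\le\lambda^2/n^2$. The first term therefore contributes at most $C/n$.
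- The second term is the spectrum of the periodized kernel $Ce^{-|y|/\varepsilon}$. The points are at least $r_1\ge\varepsilon$ apart, so it also contributes at most $C/n$.

Take $\beta=\lambda/r$, so that $2c_1n\le\beta\le4c_1n$. In (C2), integrate first over $P$ and then apply Cauchy–Schwarz:

$$
\mathbb E\,e^{-\beta[M-m(r_1/\varepsilon)]}\le e^{C\beta^2/n}\Big(\mathbb E\,e^{-(2\beta/n)[F(y_1)-m(r_1/\varepsilon)]}\Big)^{n/2}.
$$

For small $c_1$, (5) bounds the last expectation by a constant, so the right side is at most $e^{C\beta}$. Since $m(r_1/\varepsilon)=m(r/\varepsilon)+O(1)$, this proves (E3) for $\beta=\lambda/r$. Jensen's inequality extends it to smaller $\beta$. $\square$
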